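\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\VolB}{VolB}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathfrak C}
\newcommand{\KK}{\mathfrak K}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}

\begin{document}

\title[Local Ricci flow and Hamilton's cone]{A short proof of local existence for Ricci flow under Hamilton's $4$-dimensional cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ding, Huang and Peng on local Ricci flows starting from volume non-collapsed $4$-manifolds with curvature bounded below with respect to the cone $\CC_{\eta,\mu}$. One application of the maximum principle, in a slowly widening cone, replaces the heat kernel estimates and the iterated cut-off arguments. The volume lower bound comes from Fubini's theorem. We also obtain short proofs of their topological and geometric gap theorems.
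\end{abstract}

\maketitle

\section{Introduction and main results}

To study a noncompact manifold by Ricci flow, one must first start the flow, often with no upper bound on the curvature. This paper concerns that problem for a curvature condition which appears in Hamilton's work \cite{H86,H97} on $4$-manifolds.

With respect to the splitting $\wedge^2=\wedge^+\oplus\wedge^-$, an algebraic curvature operator in dimension $4$ has the form
\[
S=\begin{pmatrix}A&B\\ B^T&C\end{pmatrix}.
\]
List the eigenvalues $A_i$, $C_i$ of $A$, $C$ and the singular values $B_i$ of $B$ in increasing order, and put
\begin{gather*}
X=A_1+A_2,\qquad Y=C_1+C_2,\qquad Z=B_2+B_3,\\
W=A_2+A_3,\qquad V=C_2+C_3 .
\end{gather*}
For $\mu-1\ge\eta\ge0$ and $\mu>1$, the cone $\CC_{\eta,\mu}$ is defined by
\begin{equation}\label{cone}
Z^2\le\eta XY,\qquad W\le\mu X,\qquad V\le\mu Y.
\end{equation}
It does not depend on the orientation. We write $\II$ for the identity of $\wedge^2$.

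Ding, Huang and Peng \cite{DHP} construct local Ricci flows from non-collapsed metrics whose curvature lies in this cone, or is bounded below with respect to it. We prove both of their existence theorems at once, in the following form.

\begin{theorem}\label{main}
Given $v_0>0$, $\eta\in(0,1]$ and $\mu\ge\eta+1$, there are positive constants $T(\mu,v_0)\le1$, $D_1(v_0)$ and $D_2(\eta,\mu,v_0)$ with the following property. Let $(M^4,g_0)$ be a Riemannian manifold, $\alpha_0\in[0,1]$, $s_0\ge4$ and $B_{g_0}(p,s_0)\Subset M$. Assume
\[
\left\{\begin{aligned}
&\Rm_{g_0}+\alpha_0\II\in\CC_{\eta,\mu}\ \text{ on }B_{g_0}(p,s_0);\\
&\VolB_{g_0}(x,1)\ge v_0\ \text{ for }x\in B_{g_0}(p,s_0-1).
\end{aligned}\right.
\]
Then $B_{g_0}(p,s_0-2)$ carries a Ricci flow $g(t)$, $t\in[0,T]$, with $g(0)=g_0$ and, for $t>0$,
\[
|\Rm|\le\frac{D_1}t,\qquad
\Rm+D_2(\alpha_0+t)\II\in\CC_{\eta,\mu},\qquad
\inj_{g(t)}(p)\ge\sqrt{t/D_1}.
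\]
\end{theorem}

The case $\alpha_0=0$ contains \cite[Theorem 1.1]{DHP}. For $\alpha_0>0$, restricting to $t\le\min\{T,\alpha_0\}$ and doubling $D_2$ gives \cite[Theorem 1.5]{DHP}. We also reprove the gap theorems \cite[Theorems 1.2 and 1.3]{DHP}. The second is stated there for $\eta<\frac9{16}$ and maximal volume growth.

\begin{theorem}\label{gap}
Let $(M^4,g_0)$ be complete and noncompact, with curvature operator in $\CC_{\eta,\mu}$.
\begin{enumerate}
\item[(i)] If $\eta\le1$ and the volume growth is maximal, then $M$ is diffeomorphic to $\mathbb R^4$.
\item[(ii)] If $\eta<\frac34$, then $g_0$ is flat. In particular, it is Euclidean if the volume growth is maximal.
\end{enumerate}
\end{theorem}

It is suggested in \cite{DHP} that $\CC_{\eta,\mu}$ is not comparable with the weakly PIC1 cone. In fact it is contained in that cone when $\eta\le1$ (Lemma \ref{pic}). So the existence of a flow with $|\Rm|\le D_1/t$ could be deduced from Lai \cite{Lai}, and Theorem \ref{gap}(i) from He and Lee \cite{HL}. We use neither result. The direct proof is simpler than theirs, and than that of \cite{DHP}, for the following two reasons.

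The first concerns the lower curvature bound. For $\alpha_0=0$, the earlier arguments \cite{HL,LTam,DHP} use cut-off functions and repeated maximum principles to show that the error vanishes to high order in $t$; see \cite{Fl} for the sharp version. For $\alpha_0>0$, they require Gaussian heat kernel bounds \cite{BCW,Ho,Lai,LTam,DHP}. Here we use that $\CC_{\eta+s,\mu+s}$ is invariant for \emph{every} $s\ge0$. Letting $s$ grow like $\alpha_0t$ absorbs the error caused by adding $\alpha_0\II$. If $|\Rm|\le a/t$, returning to the original cone then costs only $O(s|\Rm|)=O(a\alpha_0)$. An explicit barrier makes this local. Time-dependent pinching conditions have been used before by Hamilton \cite{H97}, Simon \cite{Si} and Richard \cite{Ri}, and this step builds on that idea.

The second concerns volume. Persistence of a lower volume bound is due to Simon \cite{Si} and Simon--Topping \cite[Lemma 2.3]{ST1}, and is quoted in \cite{DHP}. We replace it with an elementary comparison of two metrics (Lemma \ref{vol}).

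The rest follows known lines: the blow-up argument of \cite{Pe,Si,ST1}, arranged so that no point-picking lemma is needed, and the inductive extension of Hochard \cite{Ho} and Simon--Topping \cite{ST2}. Besides comparison geometry, Hamilton's evolution equation and his compactness theorem, the proof of Theorem \ref{main} quotes three standard facts: Lemma \ref{dist}, Lemma \ref{anc} and Proposition \ref{shi}. The earlier proofs need versions of these too. No result of \cite{DHP} is used.

Section 2 contains the algebra, Section 3 the maximum principle, and Section 4 the volume and curvature estimates. The two theorems are proved in Section 5. Manifolds are connected and $4$-dimensional, flows are smooth but possibly incomplete, and $|S|$ is the operator norm of a curvature operator $S$.

\section{Algebra of the curvature cone}

We recall some facts from \cite{H86}. One has $\tr A=\tr C=\RR/4$, where $\RR$ is the scalar curvature. Along Ricci flow, $(\nabla_t-\Delta)\Rm=2Q(\Rm)$, where $\nabla_t$ is the time derivative compatible with the metric and
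\begin{equation}\label{Q}
Q(S)=\begin{pmatrix}A^2+BB^T+2A^\#&AB+BC+2B^\#\\ (AB+BC+2B^\#)^T&C^2+B^TB+2C^\#\end{pmatrix}.
\end{equation}
Here $\#$ denotes the cofactor matrix in suitably oriented orthonormal bases. In particular $Q(\II)=3\II$.

Let $(\xi_1,\xi_2)$ and $(\zeta_1,\zeta_2)$ range over orthonormal pairs in $\wedge^+$ and $\wedge^-$. Then $X$ and $W$ are the minimum and maximum of $\sum S(\xi_i,\xi_i)$, $Y$ and $V$ are those of $\sum S(\zeta_i,\zeta_i)$, and $Z$ is the maximum of $|\sum S(\xi_i,\zeta_i)|$.

If $S\in\CC_{\eta,\mu}$, then $X\le W\le\mu X$ forces $X\ge0$, and hence $|A_i|\le W$. Also $Y\le\frac23\tr C=\frac23\tr A\le W\le\mu X$. Together with the symmetric statements, this gives
\begin{equation}\label{comp}
X,Y\ge0,\qquad \max\{X,Y\}\le2|S|\le4\mu^2\min\{X,Y\}.
\end{equation}

Recall that $S$ is \emph{weakly PIC1} if
\begin{equation}\label{PIC1}
S_{1313}+\lambda^2S_{1414}+S_{2323}+\lambda^2S_{2424}-2\lambda S_{1234}\ge0
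\end{equation}
for all orthonormal frames and all $\lambda\in[0,1]$. The case $\lambda=0$ implies $\Ric\ge0$.

\begin{lemma}\label{pic}
If $X,Y\ge0$ and $Z^2\le XY$, then $S$ is weakly PIC1. This applies to every $S\in\CC_{\eta,\mu}$ with $\eta\le1$.
\end{lemma}

\begin{proof}
Use the orientation of the frame, write $e_{ij}=e_i\wedge e_j$, and set
\[
\xi_1=\tfrac{e_{13}-e_{24}}{\sqrt2},\quad \xi_2=\tfrac{e_{23}+e_{14}}{\sqrt2},\quad
\zeta_1=\tfrac{e_{13}+e_{24}}{\sqrt2},\quad \zeta_2=\tfrac{e_{23}-e_{14}}{\sqrt2}.
\]
With $b=\frac{1+\lambda}{\sqrt2}$ and $c=\frac{1-\lambda}{\sqrt2}$, the forms $u_i=b\xi_i+c\zeta_i$ are $e_{13}-\lambda e_{24}$ and $e_{23}+\lambda e_{14}$. By the Bianchi identity, the left side of \eqref{PIC1} is
\[
S(u_1,u_1)+S(u_2,u_2)\ge b^2X+c^2Y-2bcZ\ge0.\qedhere
\]
\end{proof}

Now fix $\mu-1\ge\eta>0$. For $s\in[0,1]$ put $\KK_s=\CC_{\eta+s,\mu+s}$, and let $\KK_s^\circ$ be the open subset where all three defining inequalities are strict. These sets increase with $s$. Adding $\lambda\II$ fixes $Z$ and adds $2\lambda$ to $X,Y,W,V$, so $\KK_s+\lambda\II\subset\KK_s^\circ$ for $\lambda>0$.

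The inequalities for $Q$ in the next proof are Hamilton's \cite{H86,H97}. What we add is the derivative in the parameter of the cone.

\begin{lemma}\label{alg}
There is $N(\eta,\mu)\ge1$ such that the following hold for $s\in[0,1]$.
\begin{enumerate}
\item[(i)] For every $S$ and every $\lambda>N|S|$, we have $S+\lambda\II\in\KK_0^\circ$.
\item[(ii)] If $S\in\KK_s$, then $S+Ns|S|\II\in\KK_0$.
\item[(iii)] If $S\in\KK_s\setminus\KK_s^\circ$, there is a smooth family of linear functionals $\omega_\sigma$, $\sigma\in[0,1]$, with $\omega_\sigma\ge0$ on $\KK_\sigma$, such that
\begin{gather*}
\omega_s(S)=0,\qquad\omega_s(\II)=1,\qquad
\partial_\sigma|_{\sigma=s}\,\omega_\sigma(S)\ge|S|/N,\\
\omega_s\big(Q(S-\lambda\II)\big)\ge-N\lambda|S|\quad\text{for all }\lambda\ge0.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\KK_0^\circ$ is an open cone containing $\II$. For (ii), let $\lambda=s|S|/\eta$. Then $sX\le2\eta\lambda\le2(\mu-1)\lambda$, so
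\[
Z^2\le(\eta+s)XY\le\eta(X+2\lambda)(Y+2\lambda),\qquad W+2\lambda\le\mu(X+2\lambda),
\]
and likewise for $V$. Thus $S+\lambda\II\in\KK_0$.

For (iii), fix the eigenvectors and singular vectors of the blocks of $S$ that realize $X,Y,W,Z$. The corresponding sums define linear functionals $\x,\y,\w,\z$. They satisfy $\x\ge X$, $\y\ge Y$, $\w\le W$, $\z\le Z$ on all operators, with equality at $S$. Writing $Q=Q(S)$, we read off from \eqref{Q} that
\begin{align*}
\x(Q)&\ge A_1^2+A_2^2+2B_1^2+2XA_3,&\w(Q)&\le W(A_3+2A_1)+Z^2,\\
\y(Q)&\ge C_1^2+C_2^2+2B_1^2+2YC_3,&\z(Q)&\le Z(A_3+C_3+2B_1).
\end{align*}

\emph{Case 1: $W=(\mu+s)X$.} Take $\tilde\omega_\sigma=(\mu+\sigma)\x-\w$. Since $Y\le W$, we have $Z^2\le(\mu+s-1)XW=(A_3-A_1)W$. Since also $A_2^2\ge A_1A_2$,
\[
\w(Q)\le W(A_1+2A_3)\le(\mu+s)\,\x(Q).
\]
Here $\tilde\omega_s(\II)=2(\mu+s-1)$ and $\partial_\sigma\tilde\omega_\sigma(S)=X$. The case $V=(\mu+s)Y$ is symmetric.

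\emph{Case 2: neither of these equalities holds.} Then $X,Y>0$ and $Z^2=(\eta+s)XY$. Fix the number $q=\sqrt{Y/X}$ and take
\[
\tilde\omega_\sigma=\sqrt{\eta+\sigma}\,(q\x+q^{-1}\y)-2\z.
\]
This is nonnegative on $\KK_\sigma$ by the inequality of arithmetic and geometric means. The same inequality gives $\x(Q)\ge2X(A_3+B_1)$ and $\y(Q)\ge2Y(C_3+B_1)$, so $\tilde\omega_s(Q)\ge0$. Here $\tilde\omega_s(\II)=2\sqrt{\eta+s}\,(q+q^{-1})$ and $\partial_\sigma\tilde\omega_\sigma(S)=\sqrt{XY/(\eta+\sigma)}$.

In both cases put $\omega_\sigma=\tilde\omega_\sigma/\tilde\omega_s(\II)$, so that $\omega_s(S)=0$ and $\omega_s(Q)\ge0$. By \eqref{comp} for $\KK_1$, the norm of $\omega_s$ is bounded in terms of $\eta,\mu$, and $\partial_\sigma\omega_\sigma(S)\ge|S|/N$ for large $N$. The last assertion follows from $Q(S-\lambda\II)=Q(S)+O(\lambda|S|)+3\lambda^2\II$.
\end{proof}

\section{Almost preservation of the curvature cone}

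We first recall the distance estimate of Hamilton and Perelman.

\begin{lemma}[{\cite[Lemma 8.3]{Pe}, \cite[Corollary 3.3]{ST1}}]\label{dist}
There is an absolute constant $\beta$ with the following property. Suppose a Ricci flow satisfies $|\Rm|\le a/t$ on $B_{g(0)}(p,r)\Subset M$. Then
\[
B_{g(t)}(p,r-\beta\sqrt{at})\subset B_{g(0)}(p,r),
\]
and on the smaller ball $\partial_td_{g(t)}(p,\cdot)\ge-\beta\sqrt{a/t}$ in the barrier sense.
\end{lemma}

Define $l(x,t)=\min\{\lambda\ge0:\Rm(x,t)+\lambda\II\in\CC_{\eta,\mu}\}$. The following is our main estimate. It involves no assumption on volume.

\begin{theorem}\label{pres}
Given $\mu-1\ge\eta>0$ and $a\ge1$, there is $D(\eta,\mu,a)$ with the following property. Suppose a Ricci flow $g(t)$, $t\in[0,\tau]$, satisfies $|\Rm|\le a/t$ and $l(\cdot,0)\le\alpha$ on $B_{g(0)}(p,r)\Subset M$. Then
\[
l(p,\tau)\le D(\alpha+\tau r^{-4}).
\]
\end{theorem}

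\begin{proof}
After an arbitrarily small increase of $\alpha$, we may assume that $\Rm_{g(0)}+\alpha\II\in\KK_0^\circ$ on the closure of $B_{g(0)}(p,r)$. Take $N$ from Lemma \ref{alg}, and set
\[
s(t)=2N^2\alpha t,\qquad L=8N^2a+12+2(3+\beta)\sqrt a .
\]
Lemma \ref{alg}(i) gives $l(p,\tau)\le Na/\tau$. This proves the theorem if $s(\tau)>1$ or $L\sqrt\tau>r$, so assume that neither holds.

Write $d=d_{g(t)}(p,x)$ and $\Box=\partial_t-\Delta$. On the region
\[
P=\{(x,t):0<t\le\tau,\ d\le r-L\sqrt t\},
\]
which lies over $B_{g(0)}(p,r)$ by Lemma \ref{dist}, consider
\[
\psi=\frac{2Na}t\,e^{L-r/\sqrt t}\cosh\frac d{\sqrt t}.
\]
On the lateral boundary $d=r-L\sqrt t$ we have $\psi>Na/t$. Laplacian comparison and Lemma \ref{dist} give $\Box d\ge-3/d-(3+\beta)\sqrt{a/t}$ in the barrier sense. With $\vartheta=\tanh(d/\sqrt t)\le\min\{1,d/\sqrt t\}$, it follows that on $P$
\begin{equation}\label{bar}
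\begin{aligned}
\frac{t\,\Box\psi}\psi&=-2+\frac{r-\vartheta d}{2\sqrt t}+\vartheta\sqrt t\,\Box d\\
&\ge\frac L2-5-(3+\beta)\sqrt a>4N^2a.
\end{aligned}
\end{equation}
The bound also holds at $x=p$, where $\psi$ is smooth.

We claim that
\[
\Lambda:=\Rm+(\alpha+\psi)\II\in\KK^\circ_{s(t)}\quad\text{on }P.
\]
This holds for small $t$, by compactness and since $\psi>0$. If the claim fails, there is an earliest point $(x_1,t_1)\in P$ where it does. At this point $\alpha+\psi\le N|\Rm|\le Na/t_1$, by Lemma \ref{alg}(i). Hence $|\Lambda|\le2Na/t_1$ there, and the point is not on the lateral boundary. By continuity, $\Lambda\in\KK_{s(t)}$ near $(x_1,t_1)$ for $t\le t_1$.

Take $\omega_\sigma$ from Lemma \ref{alg}(iii) for $S=\Lambda(x_1,t_1)$ and $s=s(t_1)$. Extend an orthonormal frame at $(x_1,t_1)$ by radial parallel transport, and then by $\nabla_t$-parallel transport. In this frame let $f=\omega_{s(t)}(\Lambda)$. Then $f\ge0$ nearby for $t\le t_1$, and $f(x_1,t_1)=0$. The coefficient of $\psi$ in $f$ is positive nearby, so Calabi's trick allows us to treat $\psi$ as smooth. At $(x_1,t_1)$ we obtain
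\begin{align*}
0\ge\Box f&=2\omega_s(Q(\Rm))+\Box\psi+2N^2\alpha\,\partial_\sigma|_{\sigma=s}\,\omega_\sigma(\Lambda)\\
&\ge-2N(\alpha+\psi)|\Lambda|+\Box\psi+2N\alpha|\Lambda|\\
&\ge\Box\psi-4N^2a\,\psi/t_1 .
\end{align*}
This contradicts \eqref{bar} and proves the claim.

At $(p,\tau)$, Lemma \ref{alg}(ii) now gives
\[
l\le\alpha+\psi+Ns(\tau)\Big(\frac a\tau+\alpha+\psi\Big)\le(1+N)(\alpha+\psi)+2N^3a\alpha.
\]
Finally, $\psi(p,\tau)\le48Nae^L\tau r^{-4}$, because $e^{-u}\le24u^{-4}$ for $u>0$.
\end{proof}

\section{Volume and curvature estimates}

If a metric decreases while its distances hardly change, then it cannot lose much volume. We prove this by a double integration, similar to the one in the segment inequality of Cheeger and Colding \cite{CC}.

\begin{lemma}\label{vol}
Given $v>0$, there is $\delta(v)>0$ with the following property. Let $g_0,g$ be metrics with $\Ric_{g_0}\ge-3r^{-2}$ and $g\le g_0$ on $B_{g_0}(x,3r)\Subset M$, and let $U=B_{g_0}(x,r)$. If $\Vol_{g_0}U\ge vr^4$ and $d_g\ge d_{g_0}-\delta r$ on $U\times U$, then $\Vol_gU\ge vr^4/2$.
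\end{lemma}

\begin{proof}
Scale so that $r=1$ and put $h=g_0-g\ge0$. Geodesics, traces and integrals refer to $g_0$, and $c_1,c_2$ denote absolute constants. Minimizing geodesics between points of $U$ have length less than $2$ and stay in $B_{g_0}(x,2)$. Along them, the volume density in polar coordinates is at most $\sinh^32$, by Bishop's inequality. For $y,z\in U$ let $\theta(y,z)\in T_yM$ be the unit direction of the minimizing geodesic to $z$. It is defined almost everywhere.

Fix $y\in U$ and a unit vector $e\in T_yM$. In polar coordinates at $y$, the set of $z\in U$ with $|\langle\theta,e\rangle|\le\sigma$ has volume at most $c_1\sigma$. Taking $\sigma=v/(2c_1)$ gives $\int_U\langle\theta,e\rangle^2dz\ge v^3/(8c_1^2)$. Applying this to the eigenvectors of $h(y)$, we get
\begin{equation}\label{v1}
\int_Uh(\theta,\theta)\,dz\ge\frac{v^3}{8c_1^2}\tr h(y).
\end{equation}

Now fix $z\in U$. Every unit speed minimizing geodesic $\gamma$ from $z$ to a point $y\in U$ satisfies
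\[
\int_\gamma h(\gamma',\gamma')\le2\int_\gamma(1-|\gamma'|_g)\le2\big(d_{g_0}(y,z)-d_g(y,z)\big)\le2\delta.
\]
Since $\theta(y,z)=-\gamma'$ at $y$, polar coordinates at $z$ give
\begin{equation}\label{v2}
\int_Uh(\theta,\theta)\,dy\le c_2\delta.
\end{equation}

The volume of $U$ is bounded above by an absolute constant. So \eqref{v1}, \eqref{v2} and Fubini's theorem give $\int_U\tr h\le v/2$ when $\delta(v)$ is small. The eigenvalues $h_i$ of $h$ lie in $[0,1)$, and therefore $dV_g/dV_{g_0}=\prod(1-h_i)^{1/2}\ge1-\tr h$. Integrate this over $U$.
\end{proof}

We need the weakly PIC1 version of Perelman's result \cite[11.4]{Pe}.

\begin{lemma}[{\cite[Lemma 4.2]{BCW}; see also \cite[Lemma 3.3]{Lai}}]\label{anc}
A complete, non-flat, weakly PIC1 ancient Ricci flow with bounded curvature does not have maximal volume growth.
\end{lemma}

\begin{lemma}\label{glob}
Given $v>0$, there is $a_0(v)\ge1$ with the following property. Let $g(t)$, $t\in(0,1]$, be a complete weakly PIC1 Ricci flow with $\sup t|\Rm|<\infty$ and $\VolB_{g(t)}(x,r)\ge vr^4/32$ for all $x,r,t$. Then $|\Rm|<a_0/t$ and $\inj_{g(t)}>\sqrt{t/a_0}$.
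\end{lemma}

\begin{proof}
By the injectivity radius estimate of \cite{CGT}, it suffices to bound the curvature. Suppose there are such flows with $b_k=\sup t|\Rm|\to\infty$. Choose $(x_k,t_k)$ with $q_k=|\Rm|(x_k,t_k)\ge b_k/(2t_k)$. Then $|\Rm|\le4q_k$ for $t\in[t_k/2,t_k]$, and $q_kt_k\to\infty$. Rescale by $q_k$ about $(x_k,t_k)$. By \cite{CGT} and Hamilton's compactness theorem \cite{H95}, a subsequence converges to an ancient flow that contradicts Lemma \ref{anc}.
\end{proof}

The local version says that any bound $a/t$ improves to $a_0/t$ away from the boundary.

\begin{lemma}\label{loc}
Given $v>0$, $\mu\ge2$ and $a\ge1$, the following holds for all $L\ge L_0(v,\mu,a)$. Let $g(t)$, $t\in[0,\tau]$, be a Ricci flow with $B_{g(0)}(x,L\sqrt\tau)\Subset M$. Assume
\[
\left\{\begin{aligned}
&|\Rm|\le a/t\ \text{ and }\ \Rm_{g(0)}+(L^2\tau)^{-1}\II\in\CC_{1,\mu}\ \text{ on this ball};\\
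&\VolB_{g(0)}(x,r)\ge vr^4\ \text{ for }r\le L\sqrt\tau.
\end{aligned}\right.
\]
Then $|\Rm|(x,\tau)\le a_0/\tau$ and $\inj_{g(\tau)}(x)\ge\sqrt{\tau/a_0}$, where $a_0=a_0(v)$.
\end{lemma}

\begin{proof}
Scale so that $\tau=1$, and suppose that $(g_k(t),x_k)$ are counterexamples with $L_k\to\infty$. By Theorem \ref{pres} with $r=L_k/2$, there are $\varepsilon_k\to0$ such that
\begin{equation}\label{eps}
\Rm_{g_k(t)}+\varepsilon_k\II\in\CC_{1,\mu}\quad\text{on }B_{g_k(0)}(x_k,L_k/2)\times[0,1].
\end{equation}
On this set $\Ric\ge-3\varepsilon_k$, and hence $e^{-6\varepsilon_k}g_k(t)\le g_k(0)$.

Fix $t\in(0,1]$ and $r\ge2\beta\sqrt a/\delta(v)$, and let $k$ be large. For $y,z$ in $U_k=B_{g_k(0)}(x_k,r)$, apply Lemma \ref{dist} with centre $y$ and radius $d_{g_k(0)}(y,z)$. It gives $d_{g_k(t)}(y,z)\ge d_{g_k(0)}(y,z)-\beta\sqrt a$. So Lemma \ref{vol} applies to the metrics $g_k(0)$ and $e^{-6\varepsilon_k}g_k(t)$. Since $U_k\subset B_{g_k(t)}(x_k,2r)$, we obtain
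\begin{equation}\label{vk}
\VolB_{g_k(t)}(x_k,2r)\ge vr^4/2.
\end{equation}

The bound $|\Rm|\le a/t$ holds on $B_{g_k(1)}(x_k,L_k-\beta\sqrt a)$. By \eqref{vk}, \cite{CGT} and Hamilton's compactness theorem, a subsequence converges smoothly to a complete pointed flow on $(0,1]$ with $|\Rm|\le a/t$. The limit is weakly PIC1, by \eqref{eps} and Lemma \ref{pic}. It satisfies \eqref{vk} for all large $r$, so Bishop--Gromov comparison gives the volume hypothesis of Lemma \ref{glob}. The strict inequalities of that lemma then hold at $(x_k,1)$ for large $k$, a contradiction.
\end{proof}

\section{Existence of Ricci flow and applications}

We use Hochard's local form of Shi's existence theorem.

\begin{proposition}[{\cite{Ho}; see \cite[Proposition 4.2]{LTop}}]\label{shi}
There are absolute constants $\kappa\in(0,1]$ and $\Gamma\ge1$ with the following property. If $(U,h_0)$ is a possibly incomplete manifold with $|\Rm|\le\rho^{-2}$, then $U$ carries a Ricci flow $h(t)$, $t\in[0,\kappa\rho^2]$, with $|\Rm|\le\Gamma\rho^{-2}$ and with $h(0)=h_0$ on $\{x:B_{h_0}(x,\rho)\Subset U\}$.
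\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $\sigma\in[0,1]$ write $\Omega(\sigma)=B_{g_0}(p,s_0-1-\sigma)$. Since $\Ric_{g_0}\ge-3$, there is $v(v_0)>0$ with $\VolB_{g_0}(x,r)\ge vr^4$ for $x\in\Omega(0)$ and $r\le1$. Define, in this order,
\begin{gather*}
a_0=a_0(v),\qquad a=2\Gamma a_0,\qquad \nu=1+\kappa/a_0\le2,\\
L=\max\{L_0(v,\mu+1,a),\,1+\beta\sqrt a\},\qquad m=\frac{2L}{\sqrt\nu-1},
\end{gather*}
and $T=(m+L)^{-2}$. We have $\CC_{\eta,\mu}\subset\CC_{1,\mu+1}$ and $L^2T\le1$. Hence the hypotheses of Lemma \ref{loc} on the initial metric hold at every $x\in\Omega(0)$, for every $\tau\le T$.

Call $\tau\in(0,T]$ \emph{good} if there is a Ricci flow on $\Omega(m\sqrt\tau)\times[0,\tau]$ with $g(0)=g_0$ and $|\Rm|\le a/t$. Proposition \ref{shi}, applied to $B_{g_0}(p,s_0)$ with a small $\rho$, shows that all small $\tau$ are good.

Suppose that $\tau\le T/\nu$ is good, and let $U=\Omega((m+L)\sqrt\tau)$. Lemma \ref{loc} gives $|\Rm|_{g(\tau)}\le a_0/\tau$ on $U$. Apply Proposition \ref{shi} to $(U,g(\tau))$ with $\rho=\sqrt{\tau/a_0}$. For $x$ in $\Omega((m+2L)\sqrt\tau)=\Omega(m\sqrt{\nu\tau})$, Lemma \ref{dist} gives
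\[
B_{g(\tau)}(x,\rho)\subset B_{g_0}(x,L\sqrt\tau)\Subset U.
\]
So on $\Omega(m\sqrt{\nu\tau})$ the new flow continues the old one up to time $\tau+\kappa\rho^2=\nu\tau$. The two join smoothly, since the equation determines all time derivatives from the metric. On $[\tau,\nu\tau]$ we have $|\Rm|\le\Gamma a_0/\tau\le a/t$. Thus $\nu\tau$ is good. Starting from $\nu^{-j}T$ with $j$ large, we find that $T$ is good.

For $x\in\Omega(1)=B_{g_0}(p,s_0-2)$ we have $B_{g_0}(x,L\sqrt T)\Subset\Omega(m\sqrt T)$. Lemma \ref{loc}, applied at each time, gives the curvature and injectivity radius bounds with $D_1=a_0$. Theorem \ref{pres} for the original cone $\CC_{\eta,\mu}$, with $r=L\sqrt T$, gives the remaining bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(i)]
Enlarging the cone, we may assume $\eta=1$ and $\mu\ge2$. Since $\Ric\ge0$, there is $v_0>0$ such that every ball of radius $r$ has volume at least $v_0r^4$. Apply Theorem \ref{main} to $r^{-2}g_0$ with $s_0=4$ and $\alpha_0=0$. The flow has $\Ric\ge-3D_2$, so $g(T)\le e^{6D_2}r^{-2}g_0$. The closed $g(T)$-ball about $p$ of radius $\rho=\frac12\sqrt{T/D_1}$ is therefore a smoothly embedded disc containing $B_{g_0}(p,e^{-3D_2}\rho r)$.

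Letting $r\to\infty$, we exhaust $M$ by smooth closed discs, each in the interior of the next. By the disc theorem \cite{Pa}, the regions between them are diffeomorphic to $S^3\times[0,1]$. Attaching these collars in turn gives $M\cong\mathbb R^4$.
\end{proof}

The geometric gap theorem needs no flow. The argument localizes the almost-Schur lemma of De Lellis and Topping \cite{DT}, and its analytic content is known. Deng and Ji \cite[Remark 3.1]{DJ} use this method under Ricci pinching, and Yin \cite[Theorem C(2)]{Yin} proves Ricci flatness whenever $\Ric\ge\varepsilon\RR g\ge0$ and $3|\Ric|^2\le\RR^2$. We include the short proof of the case we need. For every $\eta<1$, Lemma \ref{pic} and \eqref{comp} show that $\CC_{\eta,\mu}$ is PIC1 pinched, so flatness also follows from the much deeper theorem of \cite{DLSST}.

\begin{proof}[Proof of Theorem \ref{gap}(ii)]
Write $g=g_0$. We have $\RR\ge0$, and the traceless Ricci tensor $E$ satisfies
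\[
|E|^2=4(B_1^2+B_2^2+B_3^2)\le4Z^2\le4\eta(\RR/6)^2=\theta^2\RR^2/12,
\]
where $\theta=\sqrt{4\eta/3}<1$. Since $E$ is traceless, its eigenvalues have absolute value at most $\frac{\sqrt3}2|E|\le\theta\RR/4$. Hence $\Ric\ge\varepsilon\RR g$ with $\varepsilon=(1-\theta)/4$. The tensor $G=\RR g-4E$ satisfies $0\le G\le2\RR g$, and it is divergence-free by the contracted Bianchi identity.

Let $f,\phi\in C_c^\infty(M)$ with $\phi\ge0$. Put $u=\phi^2\RR$, and let $H$ be the traceless Hessian of $f$. Integrating $\operatorname{div}(\phi^2G\nabla f)$ and using Young's inequality, we get
\begin{align*}
\int u\Delta f&\le\int\Big(\frac{2\theta}{\sqrt3}\,u|H|+4\phi\RR|\nabla\phi||\nabla f|\Big)\\
&\le\frac{\theta^2}2\int u^2+\frac6\varepsilon\int u|\nabla\phi|^2+\frac23\int\big(|H|^2+\Ric(\nabla f,\nabla f)\big).
\end{align*}
By Bochner's formula, the last term equals $\frac12\int(\Delta f)^2$.

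A complete noncompact manifold with $\Ric\ge0$ has no nonzero $L^2$ harmonic function \cite{Yau}, so $\Delta C_c^\infty$ is dense in $L^2$. Letting $\Delta f\to u$ in $L^2$ gives $(1-\theta^2)\int u^2\le\frac{12}\varepsilon\int u|\nabla\phi|^2$. By the Cauchy--Schwarz inequality,
\[
\int\phi^4\RR^2\le c(\eta)\int|\nabla\phi|^4.
\]
This extends to compactly supported Lipschitz $\phi\ge0$. Take $\phi=1$ on $B_g(p,r)$, $\phi=0$ outside $B_g(p,r^2)$, and $\phi=2-\log d_g(p,\cdot)/\log r$ in between. By Bishop's inequality, the right side is $O((\log r)^{-3})$. Hence $\RR\equiv0$, so $X=0$, and $\Rm\equiv0$ by \eqref{comp}. Finally, the only complete flat $4$-manifold with maximal volume growth is $\mathbb R^4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).

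\bibitem{CC} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

\bibitem{DT} C. De Lellis and P. Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations 43 (2012).

\bibitem{DJ} Y. Deng and R. Ji, \emph{Complete K\"ahler manifolds with pinched Ricci curvature}, arXiv:2610.40419.

\bibitem{DLSST} A. Deruelle, M.-C. Lee, F. Schulze, M. Simon and P. Topping, \emph{PIC1 pinched manifolds are flat or compact}, arXiv:2603.22086.

\bibitem{DHP} H. Ding, S. Huang and Z. Peng, \emph{On an invariant curvature cone along $4$-dimensional Ricci flow}, arXiv:2605.10837.

\bibitem{Fl} L. Flower, \emph{A sharp local maximum principle for Ricci flow}, arXiv:2611.37233.

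\bibitem{H86} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem{H95} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995).

\bibitem{H97} R. Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997).

\bibitem{HL} F. He and M.-C. Lee, \emph{Weakly PIC1 manifolds with maximal volume growth}, J. Geom. Anal. 31 (2021).

\bibitem{Ho} R. Hochard, \emph{Th\'eor\`emes d'existence en temps court du flot de Ricci pour des vari\'et\'es non-compl\`etes, non-effondr\'ees, \`a courbure minor\'ee}, Ph.D. thesis, Universit\'e de Bordeaux, 2019; see also arXiv:1603.08726.

\bibitem{Lai} Y. Lai, \emph{Ricci flow under local almost non-negative curvature conditions}, Adv. Math. 343 (2019).

\bibitem{LTam} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles along Ricci flows}, Canad. J. Math. 74 (2022).

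\bibitem{LTop} M.-C. Lee and P. Topping, \emph{Three-manifolds with non-negatively pinched Ricci curvature}, J. Differential Geom. (2025).

\bibitem{Pa} R. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960).

\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Ri} T. Richard, \emph{Lower bounds on Ricci flow invariant curvatures and geometric applications}, arXiv:1111.0859.

\bibitem{Si} M. Simon, \emph{Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below}, J. Reine Angew. Math. 662 (2012).

\bibitem{ST1} M. Simon and P. Topping, \emph{Local control on the geometry in 3D Ricci flow}, J. Differential Geom. 122 (2022).

\bibitem{ST2} M. Simon and P. Topping, \emph{Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces}, Geom. Topol. 25 (2021).

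\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976).

\bibitem{Yin} H. Yin, \emph{Ricci pinching on Riemannian manifolds}, arXiv:2612.24961.

\end{thebibliography}

\end{document}
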